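\documentclass[preprint,12pt]{elsarticle}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\rmd{\mathrm d}
\def\rme{\mathrm e}
\def\rmi{\mathrm i}
\newcommand{\bd}{\mathbf d}
\newcommand{\mj}{\bar\jmath}
\newcommand{\tendL}{\xrightarrow{\mathcal L}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\opnorm}[1]{\lVert #1\rVert_{\mathrm{op}}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
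\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{Sharp moment conditions for the asymptotic normality of wavelet covariances and multivariate wavelet Whittle estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sample wavelet covariances and wavelet Whittle estimators of multivariate long-range dependent linear processes are known to be asymptotically Gaussian when the innovations have four moments. For i.i.d.\ innovations and regular filters, we replace this assumption by necessary and sufficient conditions. Under a generic non-degeneracy condition, the Whittle estimator has its usual Gaussian limit if and only if the sample fourth moment of the innovations is negligible with respect to the finest scale used. At the rate-optimal scale for smoothness $\beta$, the critical tail exponent is $(2+4\beta)/(1+\beta)$, and stable limits appear below it. The obstruction comes from decimation: we show that an undecimated estimator is asymptotically Gaussian under a finite variance only. Our sufficient conditions extend to martingale differences, including conditionally heteroskedastic ones. For the standard estimator they cover the whole range of scales.
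\end{abstract}

\end{frontmatter}

\section{Introduction}

A multivariate long-range dependent (LRD) process is described at low frequencies by a vector $\bd$ of LRD parameters and by a long-run covariance matrix. Tests on these quantities rest on the asymptotic normality of semiparametric estimators. In several fields of application, finance in particular, a finite variance is plausible but a finite fourth moment is doubtful. It is then important to know which moments the Gaussian approximation requires.

For Fourier-based local Whittle estimation, asymptotic normality is due to Robinson \cite{Robinson} in one dimension; see Shimotsu \cite{Shimotsu} for the multivariate case, and Robinson and Henry \cite{RH} for conditionally heteroskedastic innovations. These works assume at least four moments.

The wavelet counterpart was studied by Moulines, Roueff and Taqqu \cite{MRT08} for Gaussian series. Roueff and Taqqu \cite{RT} treated univariate linear processes whose innovations are i.i.d.\ with a finite fourth moment. Achard and Gannaz \cite{AG} defined the multivariate estimator. The work closest to ours is that of Gannaz \cite{Gannaz}, who obtained central limit theorems for this estimator and for the sample wavelet covariances. Her approach was later applied to quasi-analytic wavelets in \cite{AG2}. In \cite{Gannaz} the innovations are martingale differences with constant conditional moments of orders two and four. A convergence condition is put on the entries of the transfer function, and the finest scale $2^{j_0}$ is restricted to a range which excludes the rate-optimal choice.

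We first remove these restrictions. The fourth moment is replaced by a Lindeberg-type condition, or alternatively conditional heteroskedasticity is allowed. No condition is put on the individual entries of the transfer function. With a suitable centering, it is enough that $j_0$ and the number of wavelet coefficients go to infinity.

One may then hope that a finite variance is always enough. We show that this is false, and we identify the exact condition for i.i.d.\ innovations. Under a regularity assumption and a generic non-degeneracy assumption, the Whittle estimator has its usual Gaussian limit if and only if the sample fourth moment of the innovations is $o_\P(2^{j_0})$. We also find its exact rate when this fails. The failure is caused by the decimation in the wavelet transform. Without decimation, the estimator is asymptotically Gaussian for all i.i.d.\ innovations with finite variance, and for all stationary ergodic martingale differences with four moments. In the second class, the exponent four cannot be lowered.

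The proofs separate a quadratic form into its off-diagonal and diagonal parts. This idea is classical. De Jong \cite{deJong} treats off-diagonal forms in independent variables. Bhansali, Giraitis and Kokoszka \cite{BGK} use a vanishing diagonal to weaken moment assumptions. Giraitis, Taniguchi and Taqqu \cite{GTT} handle stationary ergodic martingale differences, and our Lemma~\ref{lem:clt} is a multivariate variant of these results. Horv\'ath and Kokoszka \cite{HK} show how the diagonal part produces stable limits for sample autocovariances. What is specific here is the periodic structure of the diagonal, from which the exact thresholds and the converse statements follow.

Section~\ref{sec:model} sets out the model and the wavelet assumptions. Sample wavelet covariances are the subject of Section~\ref{sec:cov}, and Whittle estimation that of Section~\ref{sec:d}. The undecimated estimator is studied in Section~\ref{sec:und}, and Section~\ref{sec:ex} works out an example. All proofs are in the appendices.

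\section{The semiparametric framework}
\label{sec:model}

Let $\{X(t),\,t\in\Z\}$ be an $\R^p$-valued process with LRD parameters $\bd=(d_1,\dots,d_p)$, observed at times $1,\dots,N$. We write $|\cdot|$ for the Euclidean norm, $\norm{\cdot}$ for the Hilbert--Schmidt norm and $\opnorm{\cdot}$ for the operator norm. The symbol $\circ$ is the Hadamard product and $A^*$ is the conjugate transpose of $A$. The vector of diagonal entries of $A$ is $\dg(A)$. We set $[A]_\xi=A$ for $\xi>0$ and $[A]_\xi=\overline A$ for $\xi<0$. Finally, $\Lambda_j(\bd)=\diag(2^{j\bd})$.

\subsection{Linear decomposition}

Let $\mathbb L X(t)=X(t)-X(t-1)$, and let $M\geq1$ be an integer. We suppose that
\[
\mathbb L^MX(t)=\sum_{s\in\Z}A(t-s)\,\epsilon_s,\qquad A(s)\in\R^{p\times p},\quad \sum_s\norm{A(s)}^2<\infty .
\]
For $0<|\lambda|\leq\pi$, introduce the normalized transfer function and spectral density
\[
\tilde A(\lambda)=\diag(|\lambda|^{\bd})\,(1-\rme^{-\rmi\lambda})^{-M}\sum_sA(s)\rme^{-\rmi s\lambda},\qquad F(\lambda)=\tilde A(\lambda)\tilde A(\lambda)^* .
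\]
The generalized spectral density of $X$ has entries $(2\pi)^{-1}|\lambda|^{-d_a-d_b}F_{ab}(\lambda)$. The following assumptions are in force throughout, except in Proposition~\ref{prop:counter}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $F$ is bounded, and $F(\lambda)$ has a limit $\Theta$ as $\lambda\downarrow0$.
\item\label{M2} $\Re F(\lambda)=\Re\Theta+O(\lambda^\beta)$ on $(0,\pi]$, for some $0<\beta\leq2$.
\item\label{M3} $(\epsilon_t)$ is a sequence of martingale differences for its natural filtration $(\mathcal F_t)$, with $\E\epsilon_t\epsilon_t^\top=I_p$, and one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $\E[\epsilon_t\epsilon_t^\top\mid\mathcal F_{t-1}]=I_p$ and $(|\epsilon_t|^2)$ is uniformly integrable;
\item $(\epsilon_t)$ is strictly stationary and ergodic, and $\E|\epsilon_0|^4<\infty$.
\end{enumerate}
\end{enumerate}
Case (a) contains all centered i.i.d.\ sequences with covariance $I_p$, as well as the innovations of \cite{Gannaz}.

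\begin{rem}\label{rem:beta}
The phases of $\Theta$ are arbitrary. The model of \cite{AG,Gannaz} corresponds, up to a factor $2\pi$, to
\[
F_{ab}(\lambda)=\Omega_{ab}\Bigl(\frac{\lambda}{2\sin(\lambda/2)}\Bigr)^{d_a+d_b}\rme^{-\rmi(\pi-\lambda)(d_a-d_b)/2}\bigl(1+O(\lambda^{\beta'})\bigr),\qquad 0<\beta'\leq 2.
\]
Then \ref{M2} holds with $\beta=\min(\beta',1)$, and with $\beta=\beta'$ if $\Omega_{ab}(d_a-d_b)=0$ for all $a,b$. In general the phase factor contributes a term of order $\lambda$ to $\Re F$.
\end{rem}

\subsection{Wavelet representation}

We use the wavelet assumptions of \cite{MRT07}, with $\hat\psi(\xi)=\int\psi(t)\rme^{-\rmi\xi t}\rmd t$.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} The real functions $\phi,\psi\in L^2(\R)$ are supported in $[-T_\psi,0]$ and $[0,T_\psi]$ respectively, for an integer $T_\psi\geq1$, and $\int\phi=\int\psi^2=1$.
\item $|\hat\psi(\xi)|=O((1+|\xi|)^{-\alpha})$ for some $\alpha>1$.
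\item $\int t^l\psi(t)\,\rmd t=0$ for $0\leq l<M$.
\item\label{W4} $\sum_kk^l\phi(\cdot-k)$ is a polynomial of degree $l$ for $0\leq l<M$.
\item\label{W5} $(1+\beta)/2-\alpha<d_a\leq M$ for every $a$.
\end{enumerate}
Put $\gamma=\alpha+\min_ad_a$, so that $\gamma>1/2$. Some statements require $\gamma>1$. This is automatic if $\beta\geq1$ or if all $d_a\geq0$.

With $h_j(l)=2^{-j/2}\int\phi(t+l)\psi(2^{-j}t)\,\rmd t$, the wavelet coefficients are $W(j,k)=(h_j\star X)(2^jk)$. They can be computed from the sample for $0\leq k<n_j$, where
\[
n_j=\lfloor2^{-j}(N-T_\psi+1)-T_\psi+1\rfloor .
\]
Estimation uses the scales $j_0\leq j\leq j_1$. All limits are taken as $N\to\infty$, with
\begin{equation}\label{eqn:scales}
j_0\to\infty,\qquad N2^{-j_0}\to\infty,\qquad n_{j_1}\geq1,\qquad j_1-j_0\to\Delta\in\{1,2,\dots,\infty\}.
\end{equation}
Unless otherwise stated, sums over $j$ run from $j_0$ to $j_1$, and sums over $u$ from $0$ to $\Delta$. Define
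\begin{gather*}
n=\sum_jn_j,\qquad w_j=\frac{n_j}n,\qquad \mj=\sum_jjw_j,\\
\omega_u=\frac{2^{-u}}{2-2^{-\Delta}},\qquad \eta=\sum_uu\,\omega_u,\qquad \kappa=\sum_u(u-\eta)^2\omega_u .
\end{gather*}

The converse results depend on how a single innovation is spread over time, which is not determined by $F$. For these results, and for the undecimated estimator, we add a regularity assumption.
\begin{enumerate}[label=(R)]
\item\label{R} We have $\gamma>1$, the function $\tilde A$ has bounded variation on $(0,\pi]$, and $A_0=\tilde A(0+)$ is invertible. For every real symmetric matrix $S$,
\[
\Re\bigl(\tilde A(\lambda)S\tilde A(\lambda)^*\bigr)=\Re(A_0SA_0^*)+O(\lambda^\beta).
\]
\end{enumerate}
For example, integrate fractionally the components of a stationary invertible vector ARMA process. The conditions on $\tilde A$ then hold with $\beta=1$, and with $\beta=2$ if the $d_a$ are equal. In this example $A_0=\diag(\rme^{-\rmi\pi\bd/2})A_1$ with $A_1$ real and invertible.

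\section{Asymptotic normality of sample wavelet covariances}
\label{sec:cov}

Consider the sample wavelet covariances and their normalized versions,
\begin{gather*}
\hat\Sigma(j)=\frac1{n_j}\sum_{k=0}^{n_j-1}W(j,k)W(j,k)^\top,\\
\hat S_j=\Lambda_j(\bd)^{-1}\hat\Sigma(j)\Lambda_j(\bd)^{-1},\qquad S_j=\E\hat S_j .
\end{gather*}
For an integer $v\geq0$ and $x\in\R$, define the real matrix
\[
c_v(x)=\frac{2^{v/2}}{2\pi}\int_\R\overline{\hat\psi(\xi)}\,\hat\psi(2^v\xi)\,\diag(|\xi|^{-\bd})\,[\Theta]_\xi\,\diag(|2^v\xi|^{-\bd})\,\rme^{\rmi x\xi}\,\rmd\xi ,
\]
and let $G=c_0(0)$. As in \cite{MRT07,AG}, we have $S_j=G+O(2^{-j\beta})$; see Lemma~\ref{lem:filter}. Let $\{Q(u),\,u\geq0\}$ be centered, jointly Gaussian, symmetric matrices with
\begin{equation}\label{eqn:Q}
\begin{split}
&\cov\bigl(Q_{ab}(u),Q_{a'b'}(u+v)\bigr)\\
&\qquad=2^{-v/2}\sum_{l\in\Z}\bigl(c_v(l)_{aa'}\,c_v(l)_{bb'}+c_v(l)_{ab'}\,c_v(l)_{ba'}\bigr).
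\end{split}
\end{equation}
We use one of two conditions on the innovations.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} \ref{M3}(a) holds, $\gamma>1$, and
\[
\sup_t\E\min\bigl\{(N2^{-j_0})^{1/2}|\epsilon_t|^2,\;2^{-j_0}|\epsilon_t|^4\bigr\}\to0 .
\]
\item\label{C2} $\sup_t\sum_s\norm{\cov(\epsilon_s\otimes\epsilon_s,\,\epsilon_t\otimes\epsilon_t)}<\infty$.
\end{enumerate}

\begin{thm}\label{thm:cov}
\begin{enumerate}[label=(\roman*)]
\item Under \ref{C1} or \ref{C2}, in the sense of finite-dimensional distributions,
\begin{equation}\label{eqn:cltS}
\bigl\{\sqrt{n_{j_0+u}}\,(\hat S_{j_0+u}-S_{j_0+u}),\;u\geq0\bigr\}\tendL\{Q(u),\;u\geq0\}.
\end{equation}
\item If the innovations are i.i.d.\ and \ref{R} holds, then \eqref{eqn:cltS} holds if and only if \ref{C1} holds.
\end{enumerate}
\end{thm}
See \ref{app:cov} for the proof. When $N2^{-j_0(1+2\beta)}\to0$, the centering $S_{j_0+u}$ can be replaced by $G$.

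\begin{rem}
The innovations of \cite{Gannaz} satisfy \ref{C2}, since the terms with $s\neq t$ vanish. Hence the central limit theorem of that paper holds without its assumption (M4) on the transfer function. GARCH(1,1) innovations with a finite fourth moment satisfy \ref{M3}(b) and \ref{C2}.
\end{rem}

\begin{rem}\label{rem:var}
The variance of $Q_{ab}(0)$ contains the term $\sum_lc_0(l)_{ab}\,c_0(-l)_{ab}$. The odd part of $l\mapsto c_0(l)_{ab}$ is proportional to $\Im\Theta_{ab}$, and it contributes minus its squared norm. The expression in \cite[Theorem 2]{Gannaz} retains only $\Re\Theta$, and has to be corrected when $\Theta$ is not real.
\end{rem}

\section{Asymptotic normality of the parameter estimates}
\label{sec:d}

From now on $G$ is assumed invertible. By Schur's product theorem this holds when $\Theta$ is positive definite, and in particular under \ref{R}. The wavelet Whittle estimator $\hat\bd$ of \cite{AG} minimizes over $\mathbf x\in\R^p$ the contrast
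\begin{equation}\label{eqn:contrast}
\begin{gathered}
\log\det\hat G(\mathbf x)+2\log(2)\,\mj\sum_{a=1}^px_a,\\
\text{where}\quad\hat G(\mathbf x)=\sum_jw_j\Lambda_j(\mathbf x)^{-1}\hat\Sigma(j)\Lambda_j(\mathbf x)^{-1}.
\end{gathered}
\end{equation}
A minimizer exists with probability tending to one, and any measurable choice can be made. Let $\bd_N$ be a minimizer of the deterministic contrast obtained by replacing $\hat\Sigma(j)$ with its expectation. Set
\begin{equation}\label{eqn:zeta}
\begin{gathered}
\mathcal H=\kappa\log(2)\,(I_p+G^{-1}\circ G),\\
\zeta=\mathcal H^{-1}\sum_u\sqrt{\omega_u}\,(u-\eta)\dg\bigl(G^{-1}Q(u)\bigr).
\end{gathered}
\end{equation}
The vector $\zeta$ is centered Gaussian, and its covariance follows from \eqref{eqn:Q}.

\begin{thm}\label{thm:d}
The estimator $\hat\bd$ is consistent, and $\bd_N-\bd=O(2^{-j_0\beta})$. Under \ref{C1} or \ref{C2},
\begin{equation}\label{eqn:cltd}
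\sqrt n\,(\hat\bd-\bd_N)\tendL\zeta .
\end{equation}
\end{thm}
\ref{app:d} contains the proof.

\begin{rem}
Theorem 4 of \cite{Gannaz} assumes that
\[
\log(N)^2\bigl(N2^{-j_0(1+2\beta)}+N^{-1/2}2^{j_0/2}\bigr)\to0 .
\]
Under \ref{C2}, Theorem~\ref{thm:d} needs only \eqref{eqn:scales}, and $\bd_N$ can be replaced by $\bd$ as soon as $N2^{-j_0(1+2\beta)}\to0$. The choice $2^{j_0}\asymp N^{1/(1+2\beta)}$ gives a Gaussian limit at the optimal rate $N^{\beta/(1+2\beta)}$ of \cite{GRS}, with no logarithmic loss.
\end{rem}

We turn to the exact condition. Under \ref{R}, define
\[
\Psi(x)=\frac1{2\pi}\int_\R\overline{\hat\psi(\xi)}\,\diag(|\xi|^{-\bd})\,[A_0]_\xi\,\rme^{\rmi x\xi}\,\rmd\xi .
\]
This is the limiting response of the wavelet coefficients to one innovation. The next assumption says that the effect of an innovation depends on its position relative to the dyadic grid.
\begin{enumerate}[label=(N)]
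\item\label{N} For every non-zero $e\in\R^p$, the periodic function
\[
x\mapsto\sum_{k\in\Z}\dg\bigl(G^{-1}\Psi(k-x)\,ee^\top\Psi(k-x)^\top\bigr)
\]
is not constant.
\end{enumerate}

\begin{thm}\label{thm:iff}
Suppose that the innovations are i.i.d., that \ref{R} and \ref{N} hold, and that $N2^{-j_0(1+2\beta)}=O(1)$. Let $\hat\mu_4=N^{-1}\sum_{t=1}^N|\epsilon_t|^4$.
\begin{enumerate}[label=(\roman*)]
\item Convergence \eqref{eqn:cltd} holds if and only if $\hat\mu_4=o_\P(2^{j_0})$.
\item For any deterministic sequence $r_N\geq1$, we have $\sqrt n(\hat\bd-\bd)=O_\P(r_N)$ if and only if $\hat\mu_4=O_\P(r_N^22^{j_0})$.
\end{enumerate}
The two ``if'' statements do not require \ref{N}.
\end{thm}
This is proved in \ref{app:iff}. Assumption \ref{N} depends only on $\psi$, $\bd$ and $A_0$. The following result, established in \ref{app:N}, shows that it is generic for every wavelet.

\begin{prop}\label{prop:N}
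Fix $\psi$ and a real invertible matrix $A_1$, and let $A_0=\diag(\rme^{-\rmi\pi\bd/2})A_1$. Then \ref{N} holds for all $\bd\in(1-\alpha,M]^p$ outside a relatively closed set of Lebesgue measure zero. For $p=1$, this set has no accumulation point in $(1-\alpha,M]$.
\end{prop}

For scales which grow like a power of $N$, the conditions reduce to a tail exponent.

\begin{cor}\label{cor:tail}
Suppose that the innovations are i.i.d.\ and that \ref{R} and \ref{N} hold. Let $2^{j_0}\asymp N^\theta$ with $1/(1+2\beta)\leq\theta<1$, and put $q=4/(1+\theta)$.
\begin{enumerate}[label=(\roman*)]
\item Each of \eqref{eqn:cltS} and \eqref{eqn:cltd} is equivalent to $\P(|\epsilon_0|>x)=o(x^{-q})$ as $x\to\infty$.
\item Let $p=1$ and $\P(|\epsilon_0|>x)\sim Cx^{-\nu}$ with $C>0$ and $2<\nu<q$. Then $N^{1-2/\nu}(\hat d-d)$ converges in distribution to a non-degenerate stable law of index $\nu/2$.
\end{enumerate}
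\end{cor}

\begin{rem}
At the rate-optimal scale the critical exponent is
\[
q_\beta=\frac{2+4\beta}{1+\beta},
\]
that is, $3$ for $\beta=1$ and $10/3$ for $\beta=2$. Condition \ref{C1} becomes weaker as $j_0$ grows. Hence $\E|\epsilon_0|^{q_\beta}<\infty$ is enough for all scales with $N2^{-j_0(1+2\beta)}=O(1)$, and no moment of lower order is.
\end{rem}

We end this section with the long-run covariance. Let $\varrho_{ab}=G_{ab}/\sqrt{G_{aa}G_{bb}}$, and let $\hat\varrho_{ab}$ be defined in the same way from $\hat G(\hat\bd)$. Put $\overline Q=\sum_u\sqrt{\omega_u}\,Q(u)$.

\begin{prop}\label{prop:G}
Suppose that \ref{C1} or \ref{C2} holds and that $N2^{-j_0(1+2\beta)}\to0$. Then, jointly in $(a,b)$ and jointly with \eqref{eqn:cltd},
\[
\sqrt n\,(\hat\varrho_{ab}-\varrho_{ab})\tendL\frac{\overline Q_{ab}}{\sqrt{G_{aa}G_{bb}}}-\frac{\varrho_{ab}}2\Bigl(\frac{\overline Q_{aa}}{G_{aa}}+\frac{\overline Q_{bb}}{G_{bb}}\Bigr).
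\]
If moreover $j_0/\sqrt n\to0$, then
\[
\frac{\sqrt n}{j_0}\bigl(\hat G_{ab}(\hat\bd)-G_{ab}\bigr)\tendL-\log(2)\,G_{ab}\,(\zeta_a+\zeta_b).
\]
\end{prop}

\begin{rem}
Theorem 5 of \cite{Gannaz} states the rate $\sqrt n$ for $\hat G(\hat\bd)$. By Proposition~\ref{prop:G}, this rate cannot hold for $\hat G_{aa}(\hat\bd)$ when $\var\zeta_a>0$. Plugging in $\hat\bd$ creates an error of order $j_0/\sqrt n$, which tends to zero but dominates $1/\sqrt n$. This error cancels in the correlations. The proof is at the end of \ref{app:d}.
\end{rem}

\section{Asymptotic normality without decimation}
\label{sec:und}

Let $N_j=2^j(n_j-1)+1$, and use all the positions between the first and the last wavelet coefficient:
\[
\hat\Sigma^\sharp(j)=\frac1{N_j}\sum_{s=0}^{N_j-1}(h_j\star X)(s)\,(h_j\star X)(s)^\top .
\]
This is the maximal-overlap estimator of Percival \cite{Percival}, who pointed out its gain in efficiency. Undecimated coefficients were also used by Bardet and Bibi \cite{BB} for univariate linear processes with four moments.

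Let $\hat\bd^\sharp$ minimize \eqref{eqn:contrast} with $\hat\Sigma^\sharp(j)$ in place of $\hat\Sigma(j)$, the weights $w_j$ being unchanged. Since $\E\hat\Sigma^\sharp(j)=\E\hat\Sigma(j)$, the centering $\bd_N$ is unchanged too. Define $\zeta^\sharp$ by \eqref{eqn:zeta}, after replacing the sum over $l\in\Z$ in \eqref{eqn:Q} with an integral over $l\in\R$.

\begin{thm}\label{thm:und}
Suppose that \ref{R} holds and that $N2^{-j_0(1+2\beta)}=O(1)$. Then, with no condition on the innovations other than \ref{M3},
\[
\sqrt n\,(\hat\bd^\sharp-\bd_N)\tendL\zeta^\sharp .
\]
Moreover, $\var\zeta-\var\zeta^\sharp$ is positive semi-definite.
\end{thm}

Thus $\hat\bd^\sharp$ attains the rate $N^{\beta/(1+2\beta)}$, with a Gaussian limit, for all i.i.d.\ innovations with finite variance. For conditionally heteroskedastic innovations, no mixing or cumulant condition is required. In that class, however, the fourth moment in \ref{M3}(b) cannot be replaced by a lower one.

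\begin{prop}\label{prop:counter}
Let $p=1$, and let $j_0$ and $j_1=j_0+1$ satisfy \eqref{eqn:scales}. There is a stationary ergodic sequence of martingale differences $(\epsilon_t)$, with unit variance and $\E|\epsilon_0|^q<\infty$ for all $q<4$, such that for the white noise $X=\epsilon$ the sequence $\sqrt n\,\hat d^\sharp$ is not tight.
\end{prop}
Both results are proved in \ref{app:und}.

\section{Illustration on a Student white noise}
\label{sec:ex}

Take $p=1$ and $X=\epsilon$, with i.i.d.\ innovations following a Student distribution with $\nu>2$ degrees of freedom, scaled to unit variance. Then $d=0$, $\tilde A=1$ and $\Psi(x)=\psi(-x)$. Let $\psi$ be the Daubechies wavelet with two vanishing moments \cite{Daubechies}. Up to sign, its non-zero values at the integers are $(\sqrt3\pm1)/2$. The continuous function $\sum_k\psi(x-k)^2$ therefore equals $2$ at $x=0$, whereas its mean is $1$. Hence \ref{N} holds.

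Choose $\beta=1$ and $2^{j_0}\asymp N^{1/3}$. The results of \cite{RT,Gannaz} require $\nu>4$. Table~\ref{tab} collects the conclusions of Theorem~\ref{thm:iff}, Corollary~\ref{cor:tail} and Theorem~\ref{thm:und}.

\begin{table}[!ht]
\centering
\begin{tabular}{lll}
\toprule
& decimated estimator $\hat d$ & undecimated estimator $\hat d^\sharp$\\
\midrule
$\nu>3$ & rate $N^{1/3}$, Gaussian & rate $N^{1/3}$, Gaussian\\
$\nu=3$ & rate $N^{1/3}$, but \eqref{eqn:cltd} fails & rate $N^{1/3}$, Gaussian\\
$2<\nu<3$ & rate $N^{1-2/\nu}$, stable & rate $N^{1/3}$, Gaussian\\
\bottomrule
\end{tabular}
\caption{Asymptotic behavior for a Student white noise with $2^{j_0}\asymp N^{1/3}$.}
\label{tab}
\end{table}

\section*{Conclusion}

The moment condition needed for wavelet Whittle inference depends on the finest scale used. For i.i.d.\ innovations, the Gaussian limit holds exactly when their sample fourth moment is negligible with respect to that scale. Removing the decimation removes this condition, and does not increase the asymptotic variance. The converse statements have been proved for i.i.d.\ innovations under \ref{R} and, for the Whittle estimator, under \ref{N}. For general martingale differences our conditions are only shown to be sufficient.

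\appendix

\section{Expression of wavelet coefficients}
\label{app:coeff}

In the proofs, $C$ denotes constants independent of $N$, $j$ and $t$, and $\Gamma,\Gamma'$ are fixed real symmetric $p\times p$ matrices. We have $n_j\leq N2^{-j}$, and $n_{j_0+u}\sim N2^{-j_0-u}$ for fixed $u$. Consequently,
\begin{equation}\label{eqn:weights}
\begin{gathered}
n\sim(2-2^{-\Delta})N2^{-j_0},\qquad w_{j_0+u}\leq C2^{-u},\qquad w_{j_0+u}\to\omega_u,\\
\mj-j_0\to\eta,\qquad j_1-j_0=O(\log n).
\end{gathered}
\end{equation}

Let $H_j(\lambda)=\sum_lh_j(l)\rme^{-\rmi l\lambda}$ and $\chi_j(\xi)=2^{-j/2}H_j(2^{-j}\xi)\mathbf 1_{|\xi|\leq2^j\pi}$. Proposition 3 of \cite{MRT07} states that, under \ref{W1}--\ref{W4} and for $|\xi|\leq2^j\pi$,
\begin{equation}\label{eqn:MRT}
\begin{gathered}
|\chi_j(\xi)|\leq C|\xi|^M(1+|\xi|)^{-\alpha-M},\\
\bigl|\chi_j(\xi)-\hat\phi(2^{-j}\xi)\overline{\hat\psi(\xi)}\bigr|\leq C2^{-j(\alpha+M)}|\xi|^M .
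\end{gathered}
\end{equation}
The first bound also holds for $\hat\psi$. It shows that $H_j(\lambda)=(1-\rme^{-\rmi\lambda})^M\tilde H_j(\lambda)$, where $\tilde H_j$ is a trigonometric polynomial of degree $O(2^j)$. Therefore
\[
Y_j(s):=\Lambda_j(\bd)^{-1}(h_j\star X)(s)=\sum_ta_j(s-t)\,\epsilon_t,
\]
with
\begin{gather*}
a_j(t)=\frac{2^{-j/2}}{2\pi}\int_\R\Phi_j(\xi)\,\rme^{\rmi2^{-j}t\xi}\,\rmd\xi,\\
\Phi_j(\xi)=\chi_j(\xi)\diag(|\xi|^{-\bd})\tilde A(2^{-j}\xi).
\end{gather*}
By \ref{M1}, \ref{W5} and \eqref{eqn:MRT},
\begin{equation}\label{eqn:Phi}
\norm{\Phi_j(\xi)}\leq C(1+|\xi|)^{-\gamma}.
\end{equation}
Moreover $\E Y_j(s)Y_{j+v}(s')^\top=c_{j,v}(2^{-j}(s-s'))$, where
\begin{equation}\label{eqn:cjv}
c_{j,v}(x)=\frac{2^{v/2}}{2\pi}\int_\R\Phi_j(\xi)\Phi_{j+v}(2^v\xi)^*\,\rme^{\rmi x\xi}\,\rmd\xi .
\end{equation}
The integrand depends on $\tilde A$ only through $F(2^{-j}\xi)$. It is bounded by $C(1+|\xi|)^{-2\gamma}$, and it converges pointwise, as $j\to\infty$, to the integrand defining $c_v$.

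\begin{lem}\label{lem:filter}
\begin{enumerate}[label=(\roman*)]
\item $S_j=G+O(2^{-j\beta})$.
\item $\sum_t\norm{a_j(t)}^2\leq C$, and $\sum_t\norm{a_j(t)-a_j(t-1)}^2\to0$ as $j\to\infty$.
\item If $\gamma>1$, then $\sum_{k\in\Z}\norm{a_j(2^jk-t)}^2\leq C2^{-j}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $(S_j)_{ab}=\pi^{-1}\int_0^\infty|\chi_j(\xi)|^2\xi^{-d_a-d_b}\Re F_{ab}(2^{-j}\xi)\,\rmd\xi$. Note that $|\hat\phi(\lambda)|^2=1+O(\lambda^2)$ and $\beta\leq2<\alpha+M$. Hence \ref{M2} and \eqref{eqn:MRT} give, for all $\xi>0$,
\[
\bigl||\chi_j(\xi)|^2\Re F_{ab}(2^{-j}\xi)-|\hat\psi(\xi)|^2\Re\Theta_{ab}\bigr|\leq C2^{-j\beta}\xi^{2M}(1+\xi)^{\beta-2\alpha-2M}.
\]
By \ref{W5}, this bound is integrable against $\xi^{-d_a-d_b}$.

(ii) The two sums equal $(2\pi)^{-1}\int\norm{\Phi_j}^2$ and $(2\pi)^{-1}\int|1-\rme^{-\rmi2^{-j}\xi}|^2\norm{\Phi_j(\xi)}^2\rmd\xi$. Use \eqref{eqn:Phi} and dominated convergence.

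(iii) The matrices $2^{j/2}a_j(2^jk-t)$, $k\in\Z$, are the Fourier coefficients of the $2\pi$-periodization of $\Phi_j(\xi)\rme^{-\rmi2^{-j}t\xi}$. This periodization is uniformly bounded when $\gamma>1$, and Parseval's identity concludes.
\end{proof}

Under \ref{R}, define
\[
m_j(\Gamma)=\sum_ta_j(t)^\top\Gamma a_j(t),\qquad\Pi_\Gamma(x)=\sum_{k\in\Z}\Psi(k-x)^\top\Gamma\,\Psi(k-x).
\]

\begin{lem}\label{lem:R}
Suppose that \ref{R} holds.
\begin{enumerate}[label=(\roman*)]
\item $\norm{a_j(t)}\leq C2^{-j/2}(1+2^{-j}|t|)^{-1}$.
\item $m_j(\Gamma)=m(\Gamma)+O(2^{-j\beta})$ for some matrix $m(\Gamma)$.
\item $\Pi_\Gamma$ is continuous and $1$-periodic. For fixed $u\geq0$ and $\rho>0$, with $j=j_0+u$, uniformly in $\rho N\leq t\leq(1-\rho)N$,
\[
2^j\sum_{k=0}^{n_j-1}a_j(2^jk-t)^\top\Gamma a_j(2^jk-t)=\Pi_\Gamma(2^{-j}t)+o(1).
\]
\end{enumerate}
\end{lem}
\begin{proof}
(i) By \eqref{eqn:MRT}, $|\tilde H_j(\lambda)|\leq C2^{j(M+1/2)}(1+2^j|\lambda|)^{-\alpha-M}$ on $[-\pi,\pi]$. The same bound holds for $2^{-j}|\tilde H_j'|$. To see this, take a smooth compactly supported function $\vartheta$ equal to $1$ on a large enough interval. Then $\tilde H_j'$ is the convolution on the circle of $\tilde H_j$ with the kernel $\sum_t(-\rmi t)\vartheta(2^{-j}t)\rme^{-\rmi t\lambda}$. By Poisson summation, this kernel is $O(4^j(1+2^j|\lambda|)^{-K})$ for every $K$, and the claim follows.

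Now write
\[
2^{-jd_a}\lambda^{-d_a}H_j(\lambda)=2^{-jd_a}\lambda^{M-d_a}\Bigl(\frac{1-\rme^{-\rmi\lambda}}\lambda\Bigr)^M\tilde H_j(\lambda).
\]
This function is bounded by $C2^{j/2}$ on $(0,\pi]$, and its variation there is at most
\[
C2^{j/2}\int_0^\infty\bigl((M-d_a)\xi^{M-d_a-1}+\xi^{M-d_a}\bigr)(1+\xi)^{-\alpha-M}\rmd\xi .
\]
The integral is finite because $d_a\leq M$ and $\gamma>1$. As $\tilde A$ has bounded variation, the Fourier series of $a_j$ has total variation at most $C2^{j/2}$ on the circle, including possible jumps at $0$ and $\pi$. Thus $\norm{a_j(t)}\leq C2^{j/2}/|t|$. Also $\norm{a_j(t)}\leq C2^{-j/2}$ by \eqref{eqn:Phi}.

(ii) For real symmetric $S$, we have $\tr(Sm_j(\Gamma))=\tr(\Gamma\sum_ta_j(t)Sa_j(t)^\top)$. Apply the proof of Lemma~\ref{lem:filter}(i) with $\tilde AS\tilde A^*$ in place of $F$.

(iii) By dominated convergence, $\Phi_j$ converges in $L^1(\R)$ to the Fourier transform of $\Psi$. Hence $\Psi$ is continuous and $\sup_t\norm{2^{j/2}a_j(t)-\Psi(2^{-j}t)}\to0$. By (i), $\norm{\Psi(x)}\leq C(1+|x|)^{-1}$. On both sides, the terms with $|k-2^{-j}t|>K$ contribute $O(1/K)$. For large $N$, the other values of $k$ all lie in $[0,n_j)$.
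\end{proof}

\begin{lem}\label{lem:prop}
Let $g_1,\dots,g_r:\R\to\R^{p\times p}$ be uniform limits of continuous functions with integer periods. Suppose that for every unit vector $e$, one of the functions $e^\top g_ae$ is not identically zero. Then there is $\rho>0$ such that, for all large $N$ and every unit vector $e$, at least $\rho N$ integers $t\in[N/3,2N/3]$ satisfy $\max_a|e^\top g_a(2^{-j_0}t)e|\geq2\rho$.
\end{lem}
\begin{proof}
For each $e$, some $|e^\top g_ae|$ is bounded below on a periodic union of intervals. As $g_a$ is bounded, this remains true in a neighborhood of $e$. Such a union contains a positive proportion of the points $2^{-j_0}t$, because $j_0\to\infty$ and $N2^{-j_0}\to\infty$. Finitely many neighborhoods cover the unit sphere.
\end{proof}

\section{Technical lemmas on quadratic forms}
\label{app:quad}

Let $B=(B_{ts})$ be a symmetric operator on $\ell^2(\Z;\R^p)$, with $p\times p$ blocks. Its off-diagonal and diagonal forms are
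\[
Z(B)=2\sum_{s<t}\epsilon_t^\top B_{ts}\epsilon_s,\qquad D(B)=\sum_t\bigl(\epsilon_t^\top B_{tt}\epsilon_t-\tr B_{tt}\bigr).
\]
All the operators below have finite rank. Write $(\nabla B)_{ts}=B_{ts}-B_{t-1,s}$. A sequence $B=B_N$ is called \emph{admissible} if
\[
\norm B=O(1),\qquad\opnorm B\to0,\qquad\norm{\nabla B}\to0 .
\]
Comparing $B_{s+h,s}$ with each of the next $K$ blocks of its column gives $\sum_s\norm{B_{s+h,s}}^2\leq2K^{-1}\norm B^2+2K^2\norm{\nabla B}^2$. For an admissible sequence and fixed $h$, it follows that
\begin{equation}\label{eqn:band}
\sum_s\norm{B_{s+h,s}}^2\to0 .
\end{equation}

\begin{lem}\label{lem:lln}
\begin{enumerate}[label=(\roman*)]
\item Under \ref{M3}(a), $\E|D(B)|\leq2\ell+\sqrt\ell$, where
\[
\ell=\sum_t\E\min\bigl\{\norm{B_{tt}}|\epsilon_t|^2,\norm{B_{tt}}^2|\epsilon_t|^4\bigr\}.
\]
\item Under \ref{M3}, if $\sum_t\norm{B_{tt}}=O(1)$ and $\sum_t\norm{B_{tt}-B_{t-1,t-1}}\to0$, then $\E|D(B)|\to0$.
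\end{enumerate}
\end{lem}
\begin{proof}
(i) Split $\epsilon_t^\top B_{tt}\epsilon_t$ according to whether $\norm{B_{tt}}|\epsilon_t|^2>1$ or not, and center both parts conditionally on $\mathcal F_{t-1}$. The first sum has $L^1$ norm at most $2\ell$. The second has orthogonal terms, and $L^2$ norm at most $\sqrt\ell$.

(ii) Let $\rho_K=\sup_t\E\norm{K^{-1}\sum_{h=1}^K\epsilon_{t+h}\epsilon_{t+h}^\top-I_p}$. Then $\rho_K\to0$, by (i) and uniform integrability in case (a), and by the ergodic theorem in case (b). Replacing $B_{tt}$ with $K^{-1}\sum_{h=1}^KB_{t-h,t-h}$ yields
\[
\E|D(B)|\leq\rho_K\sum_t\norm{B_{tt}}+CK\sum_t\norm{B_{tt}-B_{t-1,t-1}} .
\]
Let $N$ and then $K$ go to infinity.
\end{proof}

\begin{lem}\label{lem:clt}
Under \ref{M3}, $\E Z(B)^2\leq C\norm B^2$. If $B$ is admissible and $2\norm B^2\to\sigma^2$, then $Z(B)\tendL\mathcal N(0,\sigma^2)$.
\end{lem}
\begin{proof}
\emph{Step 1. Uniform integrability.} Consider all $t$ and all vectors $V=\sum_{s<t}C_s\epsilon_s$ with deterministic matrices such that $\sum_s\norm{C_s}^2\leq1$. We claim that the variables $|\epsilon_t|^2|V|^2$ are uniformly integrable.

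In case (b), $V$ is bounded in $L^4$ by Burkholder's inequality. For any event $\mathcal E$ we get $\E[|\epsilon_t|^2|V|^2;\mathcal E]\leq C\,\E[|\epsilon_t|^4;\mathcal E]^{1/2}$, and the claim follows.

In case (a), split $\epsilon_s$ according to whether $|\epsilon_s|\leq K$ or not, and center both parts conditionally. Then $V$ is the sum of a vector bounded in $L^4$ and of a vector whose $L^2$ norm is uniformly small for large $K$. So the variables $|V|^2$ are uniformly integrable. It remains to note that
\[
\E\bigl[|\epsilon_t|^2|V|^2;|\epsilon_t||V|>KK'\bigr]\leq p\,\E\bigl[|V|^2;|V|>K\bigr]+K^2\,\E\bigl[|\epsilon_t|^2;|\epsilon_t|>K'\bigr].
\]

\emph{Step 2. Lindeberg's condition.} Put $U_t=\sum_{s<t}B_{ts}\epsilon_s$ and $v_t=\sum_s\norm{B_{ts}}^2$. Then $Z(B)=2\sum_t\epsilon_t^\top U_t$ is a sum of martingale differences. Step 1, applied to $U_t/\sqrt{v_t}$, gives the $L^2$ bound. Thanks to this bound, we may assume that each $B_N$ has finitely many non-zero blocks. Since $\sum_tv_t=O(1)$ and $\max_tv_t\leq p\opnorm B^2\to0$, Step 1 also gives Lindeberg's condition.

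Let $\Sigma_t=\E[\epsilon_t\epsilon_t^\top\mid\mathcal F_{t-1}]$. By the martingale central limit theorem \cite[Corollary 3.1]{HH}, it remains to show that $4\sum_tU_t^\top\Sigma_tU_t\to\sigma^2$ in probability.

\emph{Step 3. Study of $\sum_t|U_t|^2$.} Let $L_{ts}=B_{ts}\mathbf 1_{s<t}$. By \eqref{eqn:band} and the symmetry of $B$, we have $4\norm L^2\to\sigma^2$ and $\norm{\nabla L}+\norm{\nabla L^\top}\to0$.

We also have $\opnorm L\to0$. Indeed, fix $\rho>0$. For large $N$, one can split $\Z$ into at most $1+\norm B^2/\rho$ intervals, on each of which $\sum v_t\leq2\rho$. The block diagonal part of $L$ for this partition has operator norm at most $\sqrt{2\rho}$. The rest is a sum of rectangular submatrices of $B$, one for each interval, so its operator norm tends to zero.

Now
\[
\sum_t|U_t|^2=\norm L^2+Z(L^\top L)+D(L^\top L).
\]
The second term tends to zero in $L^2$, because $\norm{L^\top L}\leq\opnorm L\norm L$. The norms of the diagonal blocks of $L^\top L$ sum to at most $\norm L^2$, and those of their increments to at most $2\norm L\norm{\nabla L^\top}$. So the third term tends to zero by Lemma~\ref{lem:lln}(ii). This settles case (a).

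\emph{Step 4. Case (b).} We show that $\sum_tU_t^\top(\Sigma_t-I_p)U_t\to0$ in $L^1$. For fixed $h$, Burkholder's inequality gives $\sum_t\norm{U_t-U_{t-h}}_{L^4}^2\leq Ch^2\norm{\nabla L}^2\to0$. As $\Sigma_t$ is bounded in $L^2$, replacing $U_t$ with $U_{t-h}$ changes the sum by $o(1)$ in $L^1$. Averaging over $1\leq h\leq K$, we are left with
\[
\sum_tU_t^\top\Bigl(\frac1K\sum_{h=1}^K\Sigma_{t+h}-I_p\Bigr)U_t .
\]
Its $L^1$ norm is at most $C\norm{K^{-1}\sum_{h=1}^K\Sigma_h-I_p}_{L^2}$. This tends to zero as $K\to\infty$, by the mean ergodic theorem.
\end{proof}

For i.i.d.\ innovations the two parts are asymptotically independent, even when $D(B)$ is not tight.

\begin{lem}\label{lem:indep}
Let the innovations be i.i.d., let $B$ be admissible, and put $y_t=\epsilon_t^\top B_{tt}\epsilon_t$. Then
\[
\E\,\rme^{\rmi(Z(B)+D(B))}=\rme^{-\norm B^2}\exp\Bigl(\sum_t\E(\rme^{\rmi y_t}-1-\rmi y_t)\Bigr)+o(1).
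\]
\end{lem}
\begin{proof}
Fix a large $K$, and let $\mu_K$ be the law of $\epsilon_0$ given $|\epsilon_0|\leq K$. Set $\epsilon_t'=\epsilon_t$ if $|\epsilon_t|\leq K$, and otherwise draw $\epsilon_t'$ independently from $\mu_K$. The sequence $(\epsilon_t')$ is i.i.d.\ and independent of $(\epsilon_t\mathbf 1_{|\epsilon_t|>K})$.

Let $Z'$ be the off-diagonal form in the variables $\epsilon_t'-\E\epsilon_t'$. Let $D'$ be the centered sum of the $y_t\mathbf 1_{|\epsilon_t|>K}$. Then $Z'$ and $D'$ are independent. By bilinearity,
\[
\norm{Z(B)-Z'}_{L^2}\leq C\norm B\,\norm{\epsilon_0'-\E\epsilon_0'-\epsilon_0}_{L^2},
\]
which tends to zero as $K\to\infty$, uniformly in $N$. By \eqref{eqn:band}, $\var(D(B)-D')\leq K^4\sum_t\norm{B_{tt}}^2\to0$. Hence the left-hand side of the lemma equals $\E\rme^{\rmi Z(B)}\,\E\rme^{\rmi D(B)}+o(1)$.

The first factor is $\rme^{-\norm B^2}+o(1)$, by Lemma~\ref{lem:clt} along subsequences. The second is $\prod_t\rme^{-\rmi\E y_t}\E\rme^{\rmi y_t}$. Replacing each $\E\rme^{\rmi y_t}$ with $\exp(\E\rme^{\rmi y_t}-1)$ changes it by at most $C\sum_t(\E|y_t|)^2$, which tends to zero by \eqref{eqn:band}.
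\end{proof}

\section{Proof of Theorem \ref{thm:cov}}
\label{app:cov}

\subsection{The off-diagonal part}

Let $R_j$ be the operator with blocks $a_j(2^jk-t)$, for $0\leq k<n_j$ and $t\in\Z$. Put $B^{j,\Gamma}=n_j^{-1/2}R_j^\top(I_{n_j}\otimes\Gamma)R_j$. Then
\begin{equation}\label{eqn:decomp}
\sqrt{n_j}\,\tr\bigl(\Gamma(\hat S_j-S_j)\bigr)=Z(B^{j,\Gamma})+D(B^{j,\Gamma}).
\end{equation}
This is clear for truncated series, and it extends by convergence in $L^1$.

The matrix $R_jR_j^\top$ is the covariance of a stretch of the stationary sequence $(Y_j(2^jk))_k$. The spectral density of this sequence is the periodization of $(2\pi)^{-1}\Phi_j\Phi_j^*$, which is uniformly bounded by \eqref{eqn:Phi}. With Lemma~\ref{lem:filter}(ii), we obtain
\begin{equation}\label{eqn:Rj}
\opnorm{R_j}\leq C,\qquad\norm{R_j}^2\leq Cn_j,\qquad\norm{\nabla R_j^\top}^2=o(n_j).
\end{equation}
Here and below, the estimates are uniform over $j\geq j_0$ with $n_j\geq1$. It follows that
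\begin{equation}\label{eqn:Bj}
\norm{B^{j,\Gamma}}\leq C,\qquad\opnorm{B^{j,\Gamma}}\leq Cn_j^{-1/2},\qquad\norm{\nabla B^{j,\Gamma}}=o(1).
\end{equation}
So every finite linear combination of the $B^{j_0+u,\Gamma}$ is admissible.

Fix $u,v\geq0$ and let $j=j_0+u$. Then
\[
\tr\bigl(B^{j,\Gamma}B^{j+v,\Gamma'}\bigr)=\Bigl(\frac{n_{j+v}}{n_j}\Bigr)^{1/2}\sum_{l\in\Z}\pi_l\,\tr\bigl(\Gamma c_{j,v}(l)\Gamma'c_{j,v}(l)^\top\bigr),
\]
where $n_{j+v}\pi_l$ is the number of pairs $(k,k')$ with $k-2^vk'=l$. We have $0\leq\pi_l\leq1$, and $\pi_l\to1$ for each $l$. The periodization of the integrand in \eqref{eqn:cjv} converges boundedly, so $c_{j,v}\to c_v$ in $\ell^2(\Z)$. Therefore
\[
2\tr\bigl(B^{j,\Gamma}B^{j+v,\Gamma'}\bigr)\to\cov\bigl(\tr(\Gamma Q(u)),\tr(\Gamma'Q(u+v))\bigr).
\]
Lemma~\ref{lem:clt} and the Cram\'er--Wold device give, jointly in $u$ and $\Gamma$,
\begin{equation}\label{eqn:Zlimit}
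Z(B^{j_0+u,\Gamma})\tendL\tr(\Gamma Q(u)).
\end{equation}

\subsection{The diagonal part}

Under \ref{C2}, $\var D(B^{j,\Gamma})\leq C\sum_t\norm{B^{j,\Gamma}_{tt}}^2$. This is $o(1)$ by \eqref{eqn:Bj} and the inequality preceding \eqref{eqn:band}.

Under \ref{C1}, Lemma~\ref{lem:filter} gives $\sum_t\norm{B_{tt}^{j,\Gamma}}\leq C\sqrt{n_j}$ and $\norm{B_{tt}^{j,\Gamma}}\leq C2^{-j}n_j^{-1/2}$. The quantity $\ell$ of Lemma~\ref{lem:lln}(i) is thus at most
\[
C\sup_t\E\min\bigl\{\sqrt{n_j}\,|\epsilon_t|^2,\;2^{-j}|\epsilon_t|^4\bigr\}=o(1).
\]
In both cases $\E|D(B^{j,\Gamma})|=o(1)$, and part (i) follows from \eqref{eqn:decomp} and \eqref{eqn:Zlimit}. We also obtain
\begin{equation}\label{eqn:L1}
\E\norm{\hat S_j-S_j}\leq Cn_j^{-1/2}.
\end{equation}

\subsection{Necessity}

Assume \eqref{eqn:cltS}, with i.i.d.\ innovations and \ref{R}. Take $B=B^{j_0,I_p}$, so that $y_t=\epsilon_t^\top B_{tt}\epsilon_t\geq0$. Lemma~\ref{lem:indep} applies to $x_NB$ for any bounded sequence $x_N$. Hence
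\[
\exp\Bigl(\sum_t\E(\rme^{\rmi xy_t}-1-\rmi xy_t)\Bigr)\to1\quad\text{uniformly in }x\in[0,1].
\]
The exponent is continuous in $x$ and vanishes at $0$, so it tends to zero. For $y\geq0$, we have $\min(y,y^2)\leq C\{(1-\cos y)+(y-\sin y)\}$. Taking real and imaginary parts at $x=1$ gives $\sum_t\E\min(y_t,y_t^2)\to0$.

Since $A_0$ is invertible, $e^\top\Pi_{I_p}e$ is not identically zero for any unit vector $e$. By Lemmas \ref{lem:R}(iii) and \ref{lem:prop}, for every such $e$ at least $\rho N$ values of $t$ satisfy $e^\top B_{tt}e\geq\rho2^{-j_0}n_{j_0}^{-1/2}$. Replace $\epsilon_t$ with $\epsilon_0$ in each expectation, and take $e=\epsilon_0/|\epsilon_0|$. We get
\[
\sum_t\E\min(y_t,y_t^2)\geq\rho^3N\,\E\min\Bigl\{\frac{|\epsilon_0|^2}{2^{j_0}\sqrt{n_{j_0}}},\frac{|\epsilon_0|^4}{4^{j_0}n_{j_0}}\Bigr\}.
\]
As $n_{j_0}\sim N2^{-j_0}$, this proves \ref{C1}. \qed

\section{Proofs of Theorem \ref{thm:d} and Proposition \ref{prop:G}}
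\label{app:d}

\subsection{Study of the objective function}

For $\delta\in\R^p$, let $E_j(\delta)=\Lambda_{j-\mj}(\delta)^{-1}$ and
\begin{align*}
\tilde G(\delta)&=\sum_jw_jE_j(\delta)\hat S_jE_j(\delta),\\
\tilde T(\delta)&=\sum_jw_j(j-\mj)E_j(\delta)\hat S_jE_j(\delta).
\end{align*}
Their expectations are denoted by $\overline G(\delta)$ and $\overline T(\delta)$. Up to a constant, the contrast \eqref{eqn:contrast} at $\bd+\delta$ is $\log\det\tilde G(\delta)$. Its gradient is $-2\log(2)\dg(\tilde G(\delta)^{-1}\tilde T(\delta))$. Write $\hat\delta=\hat\bd-\bd$.

The next lemma requires neither \ref{C1} nor \ref{C2}. As in \cite{AG}, consistency relies on Oppenheim's inequality \cite[Section 7.8]{HJ}: for positive semi-definite matrices, $\det(G\circ K)\geq\det(G)\prod_aK_{aa}$.

\begin{lem}\label{lem:contrast}
In probability, $\hat\delta\to0$. For every deterministic sequence $\delta_N\to0$, we have $\tilde G(\delta_N)\to G$ and $\tilde T(\delta_N)\to0$ in probability, and
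\begin{equation}\label{eqn:taylor}
\hat\delta-\delta_N=\bigl(\mathcal H^{-1}+o_\P(1)\bigr)\dg\bigl(\tilde G(\delta_N)^{-1}\tilde T(\delta_N)\bigr).
\end{equation}
The same statements hold with $(\bd_N-\bd,\overline G,\overline T)$ in place of $(\hat\delta,\tilde G,\tilde T)$.
\end{lem}
\begin{proof}
\emph{Step 1. Local convergence.} By \eqref{eqn:Rj}, Lemma~\ref{lem:lln}(ii) applies to $n_j^{-1/2}B^{j,\Gamma}$. With \eqref{eqn:decomp} and the $L^2$ bound of Lemma~\ref{lem:clt}, this shows that $\hat S_{j_0+u}\to G$ in $L^1$ for each $u$. Moreover $\E\norm{\hat S_j}\leq\tr S_j\leq C$.

On the cube $\max_a|\delta_a|\leq1/16$, we have $\opnorm{E_{j_0+u}(\delta)}^2\leq C2^{u/8}$. By \eqref{eqn:weights} and dominated convergence, $\tilde G$ converges in probability, uniformly on this cube and with its first two derivatives, to the matrix with entries
\[
G_{ab}\,k\Bigl(\frac{\delta_a+\delta_b}2\Bigr),\qquad k(x)=\sum_u\omega_u4^{-(u-\eta)x}.
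\]
In the same way, $\tilde T$ converges uniformly to a continuous limit which vanishes at $0$. The function $k$ is strictly convex, with $k(0)=1$, $k'(0)=0$ and $k''(0)=4\kappa\log(2)^2$. The limiting contrast therefore has the expansion
\[
\log\det G+\frac{\kappa\log(2)^2}2\sum_{a,b}(G^{-1})_{ab}G_{ab}(\delta_a+\delta_b)^2+o(|\delta|^2).
\]
Its Hessian at $0$ is $2\log(2)\mathcal H$, which is positive definite.

\emph{Step 2. Consistency.} Fix $\rho\in(0,1/16)$, and take $c>0$ such that $k(\pm\rho)>1+c$. Choose $\tau>0$ with $(1-\tau)^{2p}(1+c)>1$. For a large enough finite $U\leq\Delta$ and all large $N$, the function
\[
k_N(x)=\sum_{j=j_0}^{j_0+U}w_j4^{-(j-\mj)x}
\]
is at least $1-\tau$ on $[-\rho,\rho]$, and at least $1+c$ at $\pm\rho$. It is convex and $k_N(0)\leq1$, so $k_N(x)\geq1+c$ for all $|x|\geq\rho$.

With probability tending to one, $\hat S_j-(1-\tau)G$ is positive semi-definite for $j_0\leq j\leq j_0+U$. Discard the other scales and apply Oppenheim's inequality. For all $\delta$ with $\max_a|\delta_a|\geq\rho$, we get
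\[
\det\tilde G(\delta)\geq(1-\tau)^p\det(G)\prod_ak_N(\delta_a)\geq(1-\tau)^{2p}(1+c)\det G .
\]
Since $\det\tilde G(0)\to\det G$, with probability tending to one the minimum is attained and every minimizer satisfies $\max_a|\delta_a|<\rho$.

\emph{Step 3. Expansion.} The gradient vanishes at $\hat\delta$. Integrating the Hessian from $\delta_N$ to $\hat\delta$ gives \eqref{eqn:taylor}. The whole argument applies with $S_j$ in place of $\hat S_j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:d}}

Since $\sum_jw_j(j-\mj)=0$, Lemma~\ref{lem:filter}(i) gives $\overline T(0)=O(2^{-j_0\beta})$. By the deterministic part of Lemma~\ref{lem:contrast},
\begin{equation}\label{eqn:bias}
\bd_N-\bd=\mathcal H^{-1}\dg\bigl(G^{-1}\overline T(0)\bigr)+o(2^{-j_0\beta})=O(2^{-j_0\beta}).
\end{equation}
Now evaluate all matrices at $\delta_N=\bd_N-\bd$. Under \ref{C1} or \ref{C2},
\begin{equation}\label{eqn:joint}
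\sqrt n\,\bigl(\tilde G-\overline G,\;\tilde T-\overline T\bigr)\tendL\Bigl(\overline Q,\;\sum_u\sqrt{\omega_u}\,(u-\eta)Q(u)\Bigr).
\end{equation}
Indeed, Theorem~\ref{thm:cov} handles any finite number of scales. By \eqref{eqn:weights} and \eqref{eqn:L1}, the scale $j_0+u$ contributes at most $C(1+u)2^{-3u/8}$ in $L^1$, so the other scales are uniformly negligible.

At $\delta_N$ we have $\dg(\overline G^{-1}\overline T)=0$, and
\[
\tilde G^{-1}\tilde T-\overline G^{-1}\overline T=\tilde G^{-1}(\tilde T-\overline T)+(\tilde G^{-1}-\overline G^{-1})\overline T .
\]
The last term is $o_\P(n^{-1/2})$, because $\overline T\to0$. Hence \eqref{eqn:taylor} and \eqref{eqn:joint} give \eqref{eqn:cltd}. \qed

\subsection{Proof of Proposition \ref{prop:G}}

Here $\sqrt n\,\hat\delta\tendL\zeta$ and $\overline G(\delta_N)=G+o(n^{-1/2})$. The derivative of $\tilde G$ between $\delta_N$ and $\hat\delta$ is $o_\P(1)$, since $k'(0)=0$. So $\sqrt n(\tilde G(\hat\delta)-G)\tendL\overline Q$ by \eqref{eqn:joint}, jointly with $\sqrt n\,\hat\delta$. Finally,
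\[
\hat G_{ab}(\hat\bd)=2^{-\mj(\hat\delta_a+\hat\delta_b)}\,\tilde G_{ab}(\hat\delta).
\]
The prefactors cancel in $\hat\varrho_{ab}$, and the delta method gives the first limit. When $j_0/\sqrt n\to0$, the prefactor equals $1-\log(2)j_0(\hat\delta_a+\hat\delta_b)+o_\P(j_0/\sqrt n)$, which gives the second. \qed

\section{Proofs of Theorem \ref{thm:iff} and Corollary \ref{cor:tail}}
\label{app:iff}

In this section $\tilde G$ and $\tilde T$ are evaluated at $\delta=0$. Put $b_N=2^{j_0}\sqrt n$, so that $b_N^2\asymp N2^{j_0}$, and define
\[
\ell_N(r)=N\,\E\min\bigl\{1,\;|\epsilon_0|^4/(rb_N)^2\bigr\},\qquad r\geq1 .
\]
This function is continuous and decreases to zero as $r\to\infty$. By computing the Laplace transform of $\sum_{t=1}^N|\epsilon_t|^4/(r_Nb_N)^2$, we see that $\hat\mu_4=o_\P(r_N^22^{j_0})$ if and only if $\ell_N(r_N)\to0$. Hence $\hat\mu_4=O_\P(r_N^22^{j_0})$ if and only if $\ell_N(K_Nr_N)\to0$ for every sequence $K_N\to\infty$.

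\subsection{The diagonal weights}

Let $B^\Gamma=\sum_j\sqrt{w_j}\,(j-\mj)B^{j,\Gamma}$. It is admissible by \eqref{eqn:weights} and \eqref{eqn:Bj}, and
\begin{equation}\label{eqn:T}
\sqrt n\,\tr(\Gamma\tilde T)=\tr B^\Gamma+Z(B^\Gamma)+D(B^\Gamma).
\end{equation}
Here $\tr B^\Gamma=\sqrt n\tr(\Gamma\overline T(0))=O(1)$. The diagonal blocks are
\[
B^\Gamma_{tt}=n^{-1/2}\sum_j(j-\mj)\sum_{k=0}^{n_j-1}a_j(2^jk-t)^\top\Gamma a_j(2^jk-t).
\]
They satisfy
\begin{equation}\label{eqn:diag}
\norm{B^\Gamma_{tt}}\leq\frac C{b_N},\qquad\sum_{t\notin[1,N]}\norm{B^\Gamma_{tt}}\to0,\qquad\sum_{t=1}^NB^\Gamma_{tt}=O(1).
\end{equation}
The first bound follows from Lemma~\ref{lem:filter}(iii). By Lemma~\ref{lem:R}(i),
\[
\sum_{t\notin[1,N]}\norm{a_j(2^jk-t)}^2\leq\frac C{1+k}+\frac C{1+n_j-k},
\]
so the second quantity is $O(n^{-1/2}\log^3n)$. For the third, Lemma~\ref{lem:R}(ii) gives
\begin{equation}\label{eqn:mN}
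\sum_{t\in\Z}B^\Gamma_{tt}=\sqrt n\sum_jw_j(j-\mj)\,m_j(\Gamma)=O(\sqrt n\,2^{-j_0\beta})=O(1).
\end{equation}

Next, Lemma~\ref{lem:R}(iii) and dominated convergence in $u$ give, for each $\rho>0$ and uniformly in $\rho N\leq t\leq(1-\rho)N$,
\begin{equation}\label{eqn:g}
b_NB^\Gamma_{tt}=g_\Gamma(2^{-j_0}t)+o(1),\qquad g_\Gamma(x)=\sum_u(u-\eta)2^{-u}\Pi_\Gamma(2^{-u}x).
\end{equation}
We claim that if $e^\top g_\Gamma e$ vanishes identically, then $f=e^\top\Pi_\Gamma e$ is constant.
\begin{itemize}
\item Let $\Delta<\infty$, and let $\tau$ be a period of $f$. Shifting $x$ by $2^{\Delta-1}\tau$ changes only the term $u=\Delta$, whose coefficient is not zero. So $\tau/2$ is also a period. A continuous function with arbitrarily small periods is constant.
\item Let $\Delta=\infty$, so that $\eta=1$. The operator $\mathcal Sf=\frac12f(\cdot/2)$ has norm $1/2$ on bounded functions, and $e^\top g_\Gamma e=(1-\mathcal S)^{-2}(2\mathcal S-1)f$. Hence $f(x/2)=f(x)$ for all $x$, and $f$ is constant by continuity at $0$.
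\end{itemize}

Let $\Gamma_a$ be the symmetric matrix such that $\tr(\Gamma_aS)=(G^{-1}S)_{aa}$ for all symmetric $S$. Define the vectors
\[
\mathbf Z=\bigl(Z(B^{\Gamma_a})\bigr)_a,\qquad\mathbf D=\bigl(D(B^{\Gamma_a})\bigr)_a,\qquad\mathbf q_t(e)=\bigl(e^\top B_{tt}^{\Gamma_a}e\bigr)_a .
\]
By \eqref{eqn:Zlimit}, \eqref{eqn:Bj} and \eqref{eqn:weights}, $\mathbf Z\tendL\mathcal H\zeta$, with convergence of covariances. The function in \ref{N} is $(e^\top\Pi_{\Gamma_a}e)_a$. Under \ref{N}, the claim and Lemma~\ref{lem:prop} thus provide $\rho\in(0,1)$ such that, for large $N$,
\begin{equation}\label{eqn:lower}
\#\{1\leq t\leq N:\;b_N|\mathbf q_t(e)|\geq\rho\}\geq\rho N\quad\text{for every unit vector }e .
\end{equation}

\subsection{Sufficiency}

By \eqref{eqn:diag}, the terms $t\notin[1,N]$ of $D(B^\Gamma)$ are $o(1)$ in $L^1$. Truncate the other innovations at $|\epsilon_t|^2\leq rb_N$. The truncated sum has variance at most $Cr^2\ell_N(r)$. Its mean is
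\[
-\tr\Bigl(\E\bigl[\epsilon_0\epsilon_0^\top;|\epsilon_0|^2>rb_N\bigr]\sum_{t=1}^NB^\Gamma_{tt}\Bigr)=o(1).
\]
Hence, for fixed $x>0$ and uniformly in $r\geq1$,
\begin{equation}\label{eqn:tailD}
\P\bigl(|D(B^\Gamma)|>xr\bigr)\leq N\,\P(|\epsilon_0|^2>rb_N)+Cx^{-2}\ell_N(r)+o(1).
\end{equation}
The first term on the right is at most $\ell_N(r)$. So $\hat\mu_4=o_\P(2^{j_0})$ implies $D(B^\Gamma)=o_\P(1)$, and $\hat\mu_4=O_\P(r_N^22^{j_0})$ implies $D(B^\Gamma)=O_\P(r_N)$.

Whenever $D(B^\Gamma)=O_\P(r_N)$ for all $\Gamma$, we have $\sqrt n\,\tilde T=O_\P(r_N)$. Then \eqref{eqn:taylor} with $\delta_N=0$, \eqref{eqn:bias} and \eqref{eqn:T} give
\begin{equation}\label{eqn:linear}
\sqrt n\,\mathcal H(\hat\bd-\bd_N)=\mathbf Z+\mathbf D+o_\P(r_N).
\end{equation}
Since $\sqrt n(\bd_N-\bd)=O(1)$, both ``if'' statements follow.

\subsection{Necessity}

Assume that $\sqrt n(\hat\bd-\bd)=O_\P(r_N)$. Under \eqref{eqn:cltd}, this holds with $r_N=1$. Expansion \eqref{eqn:linear} is not yet available, because $\sqrt n\,\tilde T$ might be of larger order than $r_N$. We therefore begin by ruling out very large innovations.

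\emph{Step 1. We have}
\begin{equation}\label{eqn:nojump}
\lim_{K\to\infty}\limsup_{N\to\infty}N\,\P(|\epsilon_0|^2>Kr_Nb_N)=0 .
\end{equation}
Otherwise there is a subsequence, and $K_N\to\infty$, along which $N\pi_N$ is bounded below, where $\pi_N=\P(|\epsilon_0|^2>K_Nr_Nb_N)$. Take $\tau$ uniform on $\{1,\dots,N\}$, and take $z$ distributed as $\epsilon_0$ given $|\epsilon_0|^2>K_Nr_Nb_N$, with $\tau$, $z$ and $(\epsilon_t)$ independent. Replace $\epsilon_\tau$ with $z$, and mark with a prime the statistics of the modified sequence.

The law of the modified sequence has density
\[
\frac1{N\pi_N}\sum_{t=1}^N\mathbf 1\{|\epsilon_t|^2>K_Nr_Nb_N\}
\]
with respect to the original law. The second moment of this density is at most $1+1/(N\pi_N)=O(1)$. By the Cauchy--Schwarz inequality, all $O_\P$ and $o_\P$ statements carry over to the modified sequence.

Put $\lambda=|z|^2/b_N$, so that $\lambda\geq K_Nr_N$, and put $e=z/|z|$. The off-diagonal forms of both sequences are $O_\P(1)$. Hence \eqref{eqn:T} gives
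\[
\sqrt n\,\tr\bigl(\Gamma(\tilde T'-\tilde T)\bigr)=z^\top B^\Gamma_{\tau\tau}z+O_\P(1)=O_\P(\lambda).
\]
The same argument, without the factors $j-\mj$, gives $\sqrt n(\tilde G'-\tilde G)=O_\P(\lambda)$. Both $\tilde G$ and $\tilde G'$ tend to $G$, and $\tilde T$ tends to $0$. Therefore
\begin{align*}
\frac{\sqrt n}\lambda\dg\bigl(\tilde G'^{-1}\tilde T'-\tilde G^{-1}\tilde T\bigr)
&=\frac{\sqrt n}\lambda\dg\bigl(\tilde G'^{-1}(\tilde T'-\tilde T)+(\tilde G'^{-1}-\tilde G^{-1})\tilde T\bigr)\\
&=b_N\mathbf q_\tau(e)+o_\P(1).
\end{align*}
By \eqref{eqn:taylor} and our assumption, $\sqrt n\dg(\tilde G^{-1}\tilde T)=O_\P(r_N)$, and the same holds with primes. So the left-hand side tends to zero in probability. But \eqref{eqn:lower} gives $\P(b_N|\mathbf q_\tau(e)|\geq\rho)\geq\rho$. This contradiction proves \eqref{eqn:nojump}.

\emph{Step 2. Choice of a normalization.} Suppose that one of the ``only if'' statements fails. By continuity of $\ell_N$, there are a constant $c>0$, a subsequence, and numbers $s_N\geq r_N$ such that $\ell_N(s_N)=c$. In case (ii) we can moreover take $s_N/r_N\to\infty$.

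Apply \eqref{eqn:tailD} with $r=Ks_N$, where $K$ and $x$ are large. With \eqref{eqn:nojump}, it shows that $D(B^\Gamma)=O_\P(s_N)$ for all $\Gamma$. Thus \eqref{eqn:linear} holds with remainder $o_\P(s_N)$.

\emph{Step 3. Characteristic functions.} For $x\in\R^p$, apply Lemma~\ref{lem:indep} to $s_N^{-1}\sum_ax_aB^{\Gamma_a}$ and take moduli:
\begin{multline*}
\Bigl|\E\exp\Bigl(\frac{\rmi\sqrt n}{s_N}\,x^\top\mathcal H(\hat\bd-\bd_N)\Bigr)\Bigr|\\
=\exp\Bigl(-\frac{\var(x^\top\mathcal H\zeta)}{2s_N^2}\Bigr)\exp\Bigl(-\sum_t\E\Bigl[1-\cos\frac{x^\top\mathbf q_t(\epsilon_0)}{s_N}\Bigr]\Bigr)+o(1).
\end{multline*}
In case (i), \eqref{eqn:cltd} implies that the left-hand side equals the first factor up to $o(1)$, and this factor is bounded away from zero. In case (ii), the left-hand side tends to one. In both cases, for every $x$,
\[
\sum_{t=1}^N\E\Bigl[1-\cos\frac{x^\top\mathbf q_t(\epsilon_0)}{s_N}\Bigr]\to0 .
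\]
On $[-1,1]^p$ this sum is at most $C\ell_N(s_N)=Cc$, by \eqref{eqn:diag}. We can thus integrate over $x\in[-1,1]^p$, which yields
\[
\sum_{t=1}^N\E\min\bigl\{1,|\mathbf q_t(\epsilon_0)|^2/s_N^2\bigr\}\to0 .
\]
By \eqref{eqn:lower}, the left-hand side is at least $\rho^3\ell_N(s_N)=\rho^3c$. This contradiction completes the proof of Theorem~\ref{thm:iff}. \qed

\subsection{Proof of Corollary \ref{cor:tail}}

(i) Put $x=N^{1/q}$, so that $x^2\asymp b_N$. We have
\[
x^q\,\P(|\epsilon_0|>x)\leq x^q\,\E\min\{1,|\epsilon_0/x|^4\}\leq x^q\,\E\min\{|\epsilon_0/x|^2,|\epsilon_0/x|^4\}.
\]
The middle term is of the order of $\ell_N(1)$, and the last one is of the order of the quantity in \ref{C1}. Since $2<q<4$, integration by parts shows that the last term tends to zero when $\P(|\epsilon_0|>y)=o(y^{-q})$. Consecutive values of $x$ have ratio tending to one, so the three conditions are equivalent. Apply Theorems \ref{thm:cov} and \ref{thm:iff}.

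(ii) Let $r_N=N^{2/\nu}/b_N$, which tends to infinity since $\nu<q$. With $\Gamma=G^{-1}$,
\[
D(B^\Gamma)/r_N=N^{-2/\nu}\sum_{t=1}^Nb_NB^\Gamma_{tt}\,(\epsilon_t^2-1)+o_\P(1).
\]
The tail assumption implies \cite[Section 2.6]{IL} that, for some $c>0$ and as $x\to0$,
\[
\log\E\,\rme^{\rmi x(\epsilon_0^2-1)}=-c|x|^{\nu/2}\bigl(1-\rmi\operatorname{sgn}(x)\tan(\pi\nu/4)\bigr)+o(|x|^{\nu/2}).
\]
The weights $b_NB^\Gamma_{tt}$ are bounded. Their empirical distribution converges, by \eqref{eqn:g} and because $g_\Gamma$ is a uniform limit of continuous periodic functions. By \eqref{eqn:lower}, the limit is not concentrated at zero. Summing the logarithms of the characteristic functions shows that $D(B^\Gamma)/r_N$ has a non-degenerate stable limit of index $\nu/2$. We conclude with \eqref{eqn:linear}, since $\sqrt n/r_N\sim(2-2^{-\Delta})N^{1-2/\nu}$. \qed

\section{Proof of Proposition \ref{prop:N}}
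\label{app:N}

Let $\psi_\delta$ be the function with Fourier transform $\overline{\hat\psi(\xi)}(\rmi\xi)^{-\delta}$, so that $\Psi=\diag(\psi_{d_a})A_1$. With $f(\xi)=\overline{\hat\psi(\xi)\hat\psi(2\pi-\xi)}$, define
\begin{align*}
J(\delta,\delta')&=\int_\R\psi_\delta(y)\psi_{\delta'}(y)\rme^{-2\pi\rmi y}\,\rmd y\\
&=\frac1{2\pi}\int_\R(\rmi\xi)^{-\delta}\bigl(\rmi(2\pi-\xi)\bigr)^{-\delta'}f(\xi)\,\rmd\xi .
\end{align*}
Suppose that the function in \ref{N} is constant for some $e\neq0$, and let $v=A_1e$. Integrating it against $\rme^{2\pi\rmi x}$ over $[0,1]$ gives
\[
v_a\sum_b(G^{-1})_{ab}\,J(d_a,d_b)\,v_b=0,\qquad a=1,\dots,p .
\]
So the principal minor of $G^{-1}\circ(J(d_a,d_b))_{a,b}$ indexed by the support of $v$ vanishes.

The principal minors are real-analytic functions of $\bd\in(1-\alpha,M+1/2)^p$. It suffices to show that none of them is identically zero. At $\bd=(\delta,\dots,\delta)$, each is a power of $J(\delta,\delta)$ times a positive minor of $G^{-1}$. We are thus reduced to showing that $J(\delta,\delta)$ is not identically zero.

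We have $2\pi J(\delta,\delta)=\rme^{-\rmi\pi\delta}I_1(\delta)+I_2(\delta)$, where $I_1$ and $I_2$ are the integrals of $|\xi(2\pi-\xi)|^{-\delta}f(\xi)$ over $(0,2\pi)$ and over its complement. Both are holomorphic in the strip $1-\alpha<\Re\delta<M+1/2$, and $I_2$ is bounded on the imaginary axis. If $J(\delta,\delta)\equiv0$, then $|I_1(\rmi\tau)|\leq C\rme^{-\pi\tau}$ for $\tau>0$.

The function $\pi^{2\delta}I_1(\delta)$ is holomorphic and bounded on $\Re\delta\leq0$. Unless such a function is identically zero, the logarithm of its modulus on the boundary is integrable against $(1+\tau^2)^{-1}\rmd\tau$ \cite[Chapter II]{Garnett}. The exponential decay rules this out, so $I_1\equiv0$.

Take $\delta=0,-1,-2,\dots$ and use $f(\xi)=f(2\pi-\xi)$. We find that $f$ is orthogonal on $[0,\pi]$ to all polynomials in $\xi(2\pi-\xi)$. These are dense in $C[0,\pi]$, so $f=0$ on $[0,\pi]$. This is impossible, because $\hat\psi$ is a non-zero entire function. \qed

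\section{Proofs of Theorem \ref{thm:und} and Proposition \ref{prop:counter}}
\label{app:und}

\subsection{Proof of Theorem \ref{thm:und}}

Let $R_j^\sharp$ have blocks $(n_j/N_j)^{1/2}a_j(s-t)$, for $0\leq s<N_j$ and $t\in\Z$. We mark with $\sharp$ the quantities of the previous sections built from $R_j^\sharp$ instead of $R_j$.

\emph{Step 1. The off-diagonal part.} By \eqref{eqn:Phi}, the spectral density of $(Y_j(s))_s$ is bounded by $C2^j$. Hence $\opnorm{R_j^\sharp}^2\leq Cn_jN_j^{-1}\min(2^j,N_j)\leq C$. The other two bounds in \eqref{eqn:Rj} are unchanged. So \eqref{eqn:decomp}, \eqref{eqn:Bj}, \eqref{eqn:T} and Lemma~\ref{lem:contrast} hold for the undecimated statistics.

For fixed $u,v$ and $j=j_0+u$,
\begin{multline*}
\tr\bigl(B^{\sharp j,\Gamma}B^{\sharp j+v,\Gamma'}\bigr)\\
=\bigl(2^{-v/2}+o(1)\bigr)\,2^{-j}\sum_{l\in\Z}\pi_l\,\tr\bigl(\Gamma c_{j,v}(2^{-j}l)\Gamma'c_{j,v}(2^{-j}l)^\top\bigr),
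\end{multline*}
where $N_{j+v}\pi_l$ now counts the pairs $(s,s')$ with $s-s'=l$. We have $0\leq\pi_l\leq1$, and $\pi_l\to1$ uniformly for bounded $2^{-j}l$. The step functions $x\mapsto c_{j,v}(2^{-j}\lfloor2^jx\rfloor)$ converge pointwise to $c_v$. Their $L^2$ norms converge to that of $c_v$, by Parseval's identity and \eqref{eqn:cjv}. Hence they converge in $L^2(\R)$. Lemma~\ref{lem:clt} then gives \eqref{eqn:Zlimit} with the integral form of \eqref{eqn:Q}, and $\mathbf Z^\sharp\tendL\mathcal H\zeta^\sharp$.

\emph{Step 2. The diagonal part.} We have
\[
B^{\sharp\Gamma}_{tt}=\sqrt n\sum_jw_j(j-\mj)\sum_{l\in\Z}a_j(l)^\top\Gamma a_j(l)\,\frac{\mathbf 1\{0\leq t+l<N_j\}}{N_j}.
\]
Since $0\leq N-N_j\leq C2^j$,
\[
\sum_t\Bigl|\frac{\mathbf 1\{0\leq t+l<N_j\}}{N_j}-\frac{\mathbf 1\{1\leq t\leq N\}}N\Bigr|\leq C\min\Bigl\{1,\frac{|l|+2^j}N\Bigr\}.
\]
By Lemma~\ref{lem:R}(i), the sum of this bound against $\norm{a_j(l)}^2$ is at most $C2^jN^{-1}\log n$. Let $\mathsf m_N$ be the bounded matrix in \eqref{eqn:mN}. As $w_j2^j/N\leq1/n$, we obtain
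\[
\sum_t\bigl\lVert B^{\sharp\Gamma}_{tt}-N^{-1}\mathbf 1\{1\leq t\leq N\}\,\mathsf m_N\bigr\rVert=O(n^{-1/2}\log^3n).
\]
Therefore, by Lemma~\ref{lem:lln}(ii),
\[
D(B^{\sharp\Gamma})=\tr\Bigl(\mathsf m_N\Bigl(\frac1N\sum_{t=1}^N\epsilon_t\epsilon_t^\top-I_p\Bigr)\Bigr)+o_\P(1)=o_\P(1).
\]
The derivation of \eqref{eqn:linear} did not use independence. With $r_N=1$, it gives the stated convergence.

\emph{Step 3. Comparison of the variances.} By \eqref{eqn:weights} and \eqref{eqn:Bj}, it is enough to consider linear combinations over finitely many scales $j\leq j_0+U$. Average $B^{j,\Gamma}$ over its time shifts by $0,1,\dots,2^{j_0+U}-1$, and call the result $\overline B^{j,\Gamma}$. This averaging does not increase the Hilbert--Schmidt norm of a linear combination.

The difference $\overline B^{j,\Gamma}-B^{\sharp j,\Gamma}$ is the matrix of a form $\sqrt{n_j}\sum_s\nu_sY_j(s)^\top\Gamma Y_j(s)$ with $O(N)$ terms. Here $\nu_s=O(2^{j_0}N^{-2})$, except at $O(2^{j_0})$ boundary positions where $\nu_s=O(1/N)$. Its squared norm is at most
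\[
Cn_j\sum_s\nu_s^2\,\sum_l\norm{c_{j,0}(2^{-j}l)}^2\leq Cn_j2^j\sum_s\nu_s^2=O(2^{j_0}/N).
\]
The limiting variances are twice the limiting squared norms. Hence $\var(x^\top\zeta^\sharp)\leq\var(x^\top\zeta)$ for all $x\in\R^p$. \qed

\subsection{Proof of Proposition \ref{prop:counter}}

With two scales and $p=1$, we have $4^{\hat d^\sharp}=\hat\Sigma^\sharp(j_0+1)/\hat\Sigma^\sharp(j_0)$, and $\E\hat\Sigma^\sharp(j_0)=O(1)$. If $\sqrt n\,\hat d^\sharp$ is tight, then so is
\[
P_N:=\sqrt n\,w_{j_0}w_{j_0+1}\bigl(\hat\Sigma^\sharp(j_0+1)-\hat\Sigma^\sharp(j_0)\bigr)=\sum_{s,t}B_{ts}\epsilon_t\epsilon_s ,
\]
where $B=B^{\sharp\Gamma}$ with $\Gamma=1$. The filter $a_j=h_j$ has a support of length $O(2^j)$, and $c_{j,0}\to c_0$ uniformly. Hence, uniformly in $s,t\in[N/4,3N/4]$,
\[
b_NB_{ts}=g\bigl(2^{-j_0}(t-s)\bigr)+o(1),\qquad g(x)=\tfrac13\bigl(c_0(x/2)-c_0(x)\bigr).
\]
The function $c_0$ is continuous and not constant, so $g$ is not identically zero. There are thus an integer $L$ and $c>0$ such that, for large $N$, every interval $I\subset[N/4,3N/4]$ of length $L2^{j_0}$ satisfies $\sum_{s,t\in I}B_{ts}^2\geq c/n$.

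Choose sample sizes $N^{(k)}$ for which the corresponding values $n^{(k)}$ of $n$ are at least $2^k$. For each $k\geq1$, mark the integers independently with probability $1/N^{(k)}$. Let $\mathcal I_k$ be the union of the intervals of length $L2^{j_0(N^{(k)})}$ starting at the marked integers. Take the markings independent of each other and of an i.i.d.\ standard Gaussian sequence $(z_t)$. Define
\[
\epsilon_t=\sigma_tz_t,\qquad\sigma_t^2=c'\Bigl(1+\sum_{k\geq1}k\sqrt{n^{(k)}}\,\mathbf 1\{t\in\mathcal I_k\}\Bigr).
\]
Since $\P(t\in\mathcal I_k)\leq C/n^{(k)}$, the series converges in $L^{q/2}$ for every $q\in[2,4)$. We choose $c'$ so that $\E\sigma_t^2=1$. The sequence $(\epsilon_t)$ is a stationary function of an i.i.d.\ sequence, hence ergodic. It consists of martingale differences, and it has all moments of order $q<4$.

Let $N=N^{(k)}$. With probability bounded below, $\mathcal I_k$ contains one of the intervals $I$ above. On this event,
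\[
\E[P_N^2\mid\sigma]\geq2\sum_{s,t}B_{ts}^2\sigma_s^2\sigma_t^2\geq2cc'^2k^2 .
\]
Given $\sigma$, the variable $P_N$ is a polynomial of degree two in Gaussian variables. Its conditional fourth moment is therefore at most $81$ times the square of its conditional second moment \cite[Chapter 5]{Janson}. By the Paley--Zygmund inequality, $P_N^2\geq cc'^2k^2$ with probability bounded below. So $(P_N)$ is not tight. \qed

\end{document}
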